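\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Converse of Dean's Theorem for Submerged Cylinders in Deep Water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work we ask which submerged cylinders let linear deep-water waves pass without reflection on a band of frequencies. Dean discovered in 1948 that the circular cylinder has this property. We prove the converse for every connected cross-section, with no smoothness or symmetry assumption, that fits in a disc whose centre lies at least three diameters below the surface. Consequently a non-circular shape, when lowered from any submerged position, is reflectionless at no more than finitely many depths. At every depth, we prove that a reflectionless cross-section close to a disc is a disc, and that no cross-section with an exposed corner is reflectionless. The proofs continue the reflection coefficient to a slit plane of wave numbers and compare it with an entire function generated by the Grunsky matrix of the body.\\
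\textbf{Keywords}: water waves, reflection coefficient, submerged cylinder, rigidity, Grunsky matrix
\end{abstract}

\section{Introduction}

This work is concerned with a rigidity problem for linear water waves in two dimensions. The water occupies the half-plane $\{(x,y)\in\R^2: y<0\}$. By a \emph{body} we mean a compact connected subset $B$ of this half-plane which has more than one point and a connected complement. Thin plates are thus allowed. For time dependence $e^{-i\omega t}$ and wave number $k=\omega^2/g>0$, the velocity potential $\phi$ solves
\begin{equation}\label{eq:ww}
\left\{\begin{aligned}
\Delta\phi&=0,&&\mbox{in }\{y<0\}\setminus B,\\
\partial_y\phi&=k\phi,&&\mbox{on }\{y=0\},\\
\partial_n\phi&=0,&&\mbox{on }\partial B,
\end{aligned}\right.
\end{equation}
where the last condition holds in the weak sense. For a wave arriving from the left, we require
\begin{equation}\label{eq:rad}
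\phi=\chi_-(x)\big(e^{ikx}+R(k)e^{-ikx}\big)e^{ky}+\chi_+(x)\mathcal T(k)e^{ikx}e^{ky}+\psi .
\end{equation}
Here $\chi_\pm$ is a smooth cut-off, equal to $1$ near $\pm\infty$ and to $0$ near $\mp\infty$, and $\nabla\psi$ and $\psi|_{y=0}$ are square integrable. By Green's formula, the difference of two solutions radiates no waves. Hence the \emph{reflection coefficient} $R(k)$ does not depend on the choice of solution. The model is the standard one for breakwaters, pipelines and wave energy devices; see \cite{KMV,LM}. We call $B$ \emph{reflectionless} if \eqref{eq:ww}--\eqref{eq:rad} has a solution with $R(k)=0$ for all $k$ in some nonempty open interval.

Dean \cite{Dean} found that a disc has $R(k)=0$ for all $k$, whatever its radius and depth, and Ursell \cite{Ursell} gave a rigorous proof. We study the converse question of whether discs are the only reflectionless bodies. The first result answers it for all bodies that are not too close to the surface.

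\begin{theorem}\label{t1}
Let the body $B$ be contained in a closed disc of radius $a$ whose centre lies at depth $d\ge 6a$. If $B$ is reflectionless, then $B$ is a disc.
\end{theorem}

\begin{corollary}\label{c1}
Let $B$ be any body other than a disc. Then the translate $B-(0,s)$ is reflectionless for at most finitely many $s\ge0$.
\end{corollary}

In particular, discs are the only shapes that remain reflectionless over a range of depths. The next two results hold at every depth.

\begin{theorem}\label{t2}
For every closed disc $D\subset\{y<0\}$ there exists $\delta>0$ such that every reflectionless body within Hausdorff distance $\delta$ of $D$ is a disc.
\end{theorem}

Let $B$ be the closure of a Jordan domain with piecewise $C^2$ boundary and $z_0\in\partial B$, or let $B$ be a piecewise $C^2$ simple arc and $z_0$ one of its end points. We call $z_0$ an \emph{exposed corner} if $B$ lies in a closed sector with vertex $z_0$ and opening less than $\pi$.

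\begin{theorem}\label{t3}
A body with an exposed corner is not reflectionless. In particular, no polygon, flat plate or circular arc is reflectionless.
\end{theorem}

These results fall short of the full converse. They leave open the case of a body which at the same time lies near the surface, is not close to a disc, and has no exposed corner.

Scattering by submerged cylinders has been studied extensively since \cite{Dean,Ursell}; see, e.g., \cite{Ogilvie,KMV,LM}. For non-circular shapes, the available information on $R$ is mainly perturbative or numerical. The closest work is that of Mandal and Banerjea \cite{MB}, who computed $R$ to first order in the deviation from a circle. Such a formula excludes neither perturbations whose first order term vanishes at all frequencies, nor shapes far from a circle. McIver and Urka \cite{MU} treated circular arcs, and Porter \cite{Porter} computed $R$ for general cross-sections. In finite depth, non-reflecting bottoms can be designed for prescribed frequencies \cite{BNT,CNT}. We are not aware of an earlier theorem that deduces the circular shape from the absence of reflection. Theorem \ref{t3} is a water-wave counterpart of the principle that corners scatter \cite{BPS}, although it concerns a frequency band and has a different proof.

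Our set-up combines two known tools: Ursell's multipoles \cite{Ursell}, and the solution of planar exterior problems by Grunsky coefficients (see, e.g., \cite{CKL}). The main step is a comparison of growth rates. Up to an explicit factor, $R$ is the sum of an entire function, which depends only on the body, and a free surface correction, which has a branch cut. The entire function controls the whole Grunsky matrix. Relative to a suitable norm of this matrix, the correction grows too slowly in the slit plane to cancel it. Near a disc, we also need the completeness of a family of squared solutions, in the spirit of Borg \cite{Borg}. We prove it from a functional differential equation.

Section \ref{sec:direct} derives the representation of $R$ and the basic estimates, and Section \ref{sec:proof} contains the proofs of the results above. The letter $c$ stands for positive constants whose values are unimportant.

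\section{Analysis of the scattering problem}\label{sec:direct}

Every body lies in some closed disc contained in $\{y<0\}$, possibly of large radius. After a horizontal translation and a scaling, this disc has radius $1$ and centre $(0,-d)$ with $d>1$. We use the coordinate $z=(y+d)+ix$. Then $B\subset\{|z|\le1\}$, the free surface is $\{\Re z=d\}$, and the incident and reflected waves are multiples of $e^{kz}$ and $e^{k\bar z}$. Sequences are indexed by $n\ge1$, and $\|\cdot\|$ is the $\ell^2$ norm or the operator norm. We write $p^\top q=\sum p_nq_n$ and $\Pi=\C\setminus[0,\infty)$.

\subsection{The response of the body}

Let $\Phi$ map $\C\setminus B$ conformally onto $\{|w|>1\}$, with inverse $\Psi$, and write
\begin{equation}\label{eq:Phi}
\gamma\Phi(z)=z+\eta_0+\sum_{j\ge1}\eta_jz^{-j},\qquad |z|>1,\quad\gamma>0 .
\end{equation}
The area theorem gives $\sum j|\eta_j|^2\le1$. Clearly $B$ is a disc if and only if $\eta_j=0$ for all $j\ge1$.

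Let $u$ be harmonic near $\{|z|\le1\}$. Its \emph{response} is the unique harmonic function $v$ on $\C\setminus B$ with finite Dirichlet integral such that $v(\infty)=0$ and $\partial_n(u+v)=0$ on $\partial B$. The weak Neumann condition is conformally invariant. Thus, if $u$ is holomorphic and $u\circ\Psi=\sum_{n\in\mathbb Z}a_nw^n$ for $|w|$ slightly larger than $1$, then
\begin{equation}\label{eq:resp}
v=\sum_{n\ge1}\big(a_n\overline\Phi^{\,-n}-a_{-n}\Phi^{-n}\big).
\end{equation}
In general we expand
\begin{equation}\label{eq:exp}
u=u(0)+\sum_{n\ge1}\frac{p_nz^n+q_n\bar z^n}{\sqrt n},\qquad
v=\sum_{n\ge1}\frac{p'_n\bar z^{-n}+q'_nz^{-n}}{\sqrt n}\quad(|z|>1),
\end{equation}
and define the operator $T$ by $(p',q')=T(p,q)$.

\begin{lemma}\label{l:T}
We have $\|T\|\le1$ and $T(p,q)=(Ap+\bar Cq,\,Cp+\bar Aq)$, where the Hermitian matrix $A$ and the symmetric matrix $C$ are given, for $|z|,|z'|>1$, by
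\begin{align}
\sum_{n,m\ge1}\frac{A_{nm}}{\sqrt{nm}}\bar z^{-n}z'^{-m}&=-\log\Big(1-\frac1{\overline{\Phi(z)}\Phi(z')}\Big),\label{eq:A}\\
\sum_{n,m\ge1}\frac{C_{nm}}{\sqrt{nm}}z^{-n}z'^{-m}&=-\log\frac{\gamma(\Phi(z)-\Phi(z'))}{z-z'}.\label{eq:C}
\end{align}
\end{lemma}
\begin{proof}
Take $u=-\log(1-z/z')$, and let $v$ be the sum of the right-hand sides of \eqref{eq:A} and \eqref{eq:C}. Put $w=\Phi(z)$ and $w'=\Phi(z')$. Near $B$ we have
\[
u+v=\mathrm{const}+\sum_{n\ge1}n^{-1}(w^n+\bar w^{-n})w'^{-n},
\]
so $v$ is the response of $u$. Expanding in $z'$ gives $T(p,0)$, and complex conjugation gives $T(0,q)$.

Next let $u$ be a harmonic polynomial and $s>1$. By Green's formula, the Dirichlet integral of $u+v$ over $\{|z|<s\}\setminus B$ equals
\[
2\pi\sum_{n\ge1}\big[(|p_n|^2+|q_n|^2)s^{2n}-(|p_n'|^2+|q_n'|^2)s^{-2n}\big].
\]
This is nonnegative, and letting $s\downarrow1$ gives $\|T\|\le1$.
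\end{proof}

The matrix $C$ is the Grunsky matrix of $\gamma\Phi$. It vanishes exactly when $B$ is a disc.

\subsection{Continuation of the reflection coefficient}

Define $e(\xi)\in\ell^2$ by $e_n(\xi)=\sqrt n\,\xi^n/n!$. Then $\|e(\xi)\|\le|\xi|e^{|\xi|}$, and
\begin{equation}\label{eq:e}
e^{\xi z}=1+\sum_{n\ge1}e_n(\xi)\frac{z^n}{\sqrt n},\qquad
\frac{z^{-n}}{\sqrt n}=\int_0^\infty e_n(\xi)e^{-\xi z}\frac{\d\xi}\xi\quad(\Re z>0).
\end{equation}
The free surface is described by the symmetric matrices
\[
K(k)=\int_0^\infty\frac{\xi+k}{\xi-k}e^{-2d\xi}e(\xi)e(\xi)^\top\frac{\d\xi}\xi\quad(k\in\Pi),\qquad
K_0=\int_0^\infty e^{-2d\xi}e(\xi)e(\xi)^\top\frac{\d\xi}\xi .
\]

\begin{lemma}\label{l:K}
For $k\in\Pi$ and $0<\theta<\pi/2$,
\begin{equation}\label{eq:K}
|K_{nm}(k)|\le\tfrac14\cot(\theta/2)\,(d\cos\theta)^{-n-m}.
\end{equation}
The operators $K(k)$ and $K_0$ are compact, and $\|K(k)\|\le\|K_0\|<1$ for $k<0$. Moreover, $\|K(k)+K_0\|\le c/|k|$ on $\Pi$.
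\end{lemma}
\begin{proof}
In each entry, rotate the path of integration to $\arg\xi=-\theta$ if $\Im k\ge0$, and to $\arg\xi=\theta$ otherwise. The angle between $\xi$ and $k$ is then at least $\theta$, so $|\xi+k|\le\cot(\theta/2)|\xi-k|$. With $N=n+m$, this gives
\[
|K_{nm}(k)|\le\cot(\theta/2)\frac{\sqrt{nm}}N\binom Nn(2d\cos\theta)^{-N}.
\]
Now \eqref{eq:K} follows from $\sqrt{nm}\le N/2$ and $\binom Nn\le2^{N-1}$. The same bound holds for $K_0$, and choosing $\theta$ with $d\cos\theta>1$ proves compactness. The bound for $K(k)+K_0$ follows in the same way, since
\[
\Big|\frac{\xi+k}{\xi-k}+1\Big|\le\frac{2|\xi|}{|k|\sin\theta}.
\]
For $k<0$ we have $|\xi+k|\le|\xi-k|$ on $(0,\infty)$, and the Cauchy--Schwarz inequality gives $\|K(k)\|\le\|K_0\|$. Finally let $h=\sum p_nz^n/\sqrt n$. By \eqref{eq:e}, $K_0p$ is the coefficient sequence of $h(1/(2d-z))$. The map $z\mapsto1/(2d-z)$ sends the unit disc injectively into $\{|z|\le(2d-1)^{-1}\}$. Comparing Dirichlet integrals yields $\|K_0\|\le(2d-1)^{-1}$.
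\end{proof}

Let $K=K(k)$ act on each component of a pair, and consider the system
\begin{equation}\label{eq:sys}
(p,q)=(e(k),0)+K(p',q'),\qquad(p',q')=T(p,q).
\end{equation}
Rotating the path continues $K$ holomorphically to a sector $-\theta<\arg k<2\pi$, with $\theta>0$ small. The operator $I-KT$ is invertible for $k<0$. By the analytic Fredholm theorem, \eqref{eq:sys} is uniquely solvable outside a discrete subset of the sector, and
\[
r(k):=e(k)^\top q'
\]
is meromorphic there.

\begin{proposition}\label{p:R}
For all $k>0$ outside a discrete set, $R(k)=4\pi i\,e^{-2dk}r(k)$. Hence $B$ is reflectionless if and only if $r\equiv0$ on $\Pi$. Moreover, if $\|K(k)\|<1$, then
\begin{equation}\label{eq:r}
r(k)=(p^0)^\top Cp,\qquad p^0:=(I-KA)^{-1}e(k).
\end{equation}
\end{proposition}
\begin{proof}
Given a solution of \eqref{eq:sys} with $k>0$, put
\[
u=e^{kz}+\int_0^\infty\frac{\xi+k}{\xi-k}e^{-2d\xi}\Big(e(\xi)^\top p'\,e^{\xi z}+e(\xi)^\top q'\,e^{\xi\bar z}\Big)\frac{\d\xi}\xi,
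\]
where the path passes below $k$. This function is harmonic for $\Re z<2d-1$, and its coefficients in \eqref{eq:exp} are $(p,q)$. Its response $v$ has coefficients $(p',q')$, so by \eqref{eq:e},
\[
v=\int_0^\infty\Big(e(\xi)^\top p'\,e^{-\xi\bar z}+e(\xi)^\top q'\,e^{-\xi z}\Big)\frac{\d\xi}\xi,\qquad\Re z>1.
\]
The function $e^{-\xi z}+\frac{\xi+k}{\xi-k}e^{-2d\xi}e^{\xi\bar z}$ satisfies the free surface condition, and so does the one with $z$ and $\bar z$ exchanged. Therefore $u+v$ solves \eqref{eq:ww}.

In each of the two integrals in $u$, rotate the path slightly to the side on which $e^{\pm i\xi x}$ decays. This produces the residue $4\pi i\,e^{-2dk}e(k)^\top p'\,e^{kz}$ for $x>0$, and the residue $4\pi i\,e^{-2dk}r(k)e^{k\bar z}$ for $x<0$. The rotated integrals and $v$ are $O(|z|^{-1})$, with gradients $O(|z|^{-2})$. Hence $e^{-kd}(u+v)$ satisfies \eqref{eq:rad} with the stated value of $R$. The second assertion follows by analytic continuation.

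Finally, $q'=Cp+\bar AKq'$ gives $r=e(k)^\top(I-\bar AK)^{-1}Cp$. This is \eqref{eq:r}, since $(I-\bar AK)^\top=I-KA$.
\end{proof}

\begin{remark}
For a disc we have $C=0$, so \eqref{eq:r} contains Dean's theorem.
\end{remark}

\subsection{Comparison with an entire function}

Without the free surface, $r$ would be the entire function $\beta(k):=e(k)^\top Ce(k)$. Put $\ell_{nm}=C_{nm}/\sqrt{nm}$. Then
\begin{equation}\label{eq:beta}
\beta(k)=k^2\sum_{j\ge0}\mu_j\frac{(2k)^j}{j!},\qquad
\mu_j=2^{-j}\sum_{l=0}^j\binom jl\ell_{l+1,j-l+1}.
\end{equation}
For $\rho>1$, we introduce the finite quantities
\[
X=\sup_{j\ge1}\frac{|\eta_j|}{\rho^{j+1}},\qquad
Y=\sup_{n,m\ge1}\frac{|\ell_{nm}|}{\rho^{n+m}},\qquad
Z=\sup_{j\ge0}\frac{|\mu_j|}{\rho^{j+2}},\qquad
\sigma=\sum_{j\ge1}\frac{j|\eta_j|}{\rho^{j+1}}.
\]
The function $\beta$ records only one average of each antidiagonal of $(\ell_{nm})$. The next lemma shows that it nevertheless controls the whole matrix.

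\begin{lemma}\label{l:G}
If $\sigma\le1/3$, then $X\le\frac97Z\le\frac97Y$, $Y\le\frac{11}7Z$, and
\begin{equation}\label{eq:G}
|\ell_{nm}-\eta_{n+m-1}|\le\tfrac23\sigma X\rho^{n+m}.
\end{equation}
\end{lemma}
\begin{proof}
Let $H=\sum_{n,m\ge1}\eta_{n+m-1}z^{-n}z'^{-m}$. By \eqref{eq:Phi} and \eqref{eq:C},
\[
\sum\ell_{nm}z^{-n}z'^{-m}=-\log(1-H)=\sum_{l\ge1}H^l/l.
\]
For a double series $F$, set $|F|_\infty=\sup\rho^{-n-m}|F_{nm}|$ and $|F|_1=\sum\rho^{-n-m}|F_{nm}|$. Then $|FG|_\infty\le|F|_\infty|G|_1$, $|H|_\infty=X$ and $|H|_1=\sigma$. This gives \eqref{eq:G}, because
\[
\sum_{l\ge2}\sigma^{l-1}/l\le3\sigma\big(3\log\tfrac32-1\big)\le\tfrac23\sigma.
\]
Each $\mu_j$ is an average of the $\ell_{nm}$ with $n+m=j+2$. Hence $\frac79X\le Z\le Y\le\frac{11}9X$, and the other claims follow.
\end{proof}

From the definition of $Y$ alone, we only get $|\beta(k)|\le Y\rho^2|k|^2e^{2\rho|k|}$. The free surface correction obeys a bound with a smaller exponent.

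\begin{lemma}\label{l:corr}
Let $1<\rho<\rho_1$ and $k\in\Pi$. Suppose that $|K_{nm}(k)|\le\kappa\rho_1^{-n-m}$ and $\|K(k)\|\le\kappa_0<1$. Put
\[
\epsilon=\frac{\kappa}{(1-\kappa_0)\sqrt{\rho_1^2-1}},\qquad S=\sum_{n\ge1}\sqrt n\,(\rho/\rho_1)^n.
\]
Then
\begin{gather}
|p_n-e_n(k)|,\ |p^0_n-e_n(k)|\le\epsilon\rho_1^{-n}|k|e^{|k|},\label{eq:pn}\\
|r(k)-\beta(k)|\le(2\rho\epsilon S+\epsilon^2S^2)\,Y|k|^2e^{(\rho+1)|k|}.\label{eq:corr}
\end{gather}
\end{lemma}
\begin{proof}
We have $p-e(k)=Kp'$ and $p^0-e(k)=KAp^0$. By Lemma \ref{l:T}, both $\|p'\|$ and $\|Ap^0\|$ are at most $|k|e^{|k|}/(1-\kappa_0)$. So \eqref{eq:pn} follows from the Cauchy--Schwarz inequality. To obtain \eqref{eq:corr}, expand \eqref{eq:r} around $p^0=p=e(k)$, and use $|C_{nm}|\le Y\sqrt{nm}\,\rho^{n+m}$ together with $\sum\sqrt n\,\rho^n|e_n(k)|=\rho|k|e^{\rho|k|}$.
\end{proof}

We shall combine this with the following consequence of Cauchy's estimate on $|k|=j/(\rho+1)$ and of $j!\le e\sqrt j\,(j/e)^j$ for $j\ge1$. If $|\beta(k)|\le c_*|k|^2e^{(\rho+1)|k|}$ on $\C$, then
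\begin{equation}\label{eq:cauchy}
\frac{|\mu_j|}{\rho^{j+2}}\le\frac{c_*}{\rho^2}\max(1,e\sqrt j)\Big(\frac{\rho+1}{2\rho}\Big)^j,\qquad j\ge0.
\end{equation}

\section{The proofs of the main results}\label{sec:proof}

\subsection{The proof of Theorem \ref{t1}}

\begin{proof}
We normalize $a=1$, so that $d\ge6$, and take $\rho=2$ and $\rho_1=4$. By the area theorem,
\[
\sigma\le\Big(\sum_{j\ge1}j4^{-j-1}\Big)^{1/2}=\frac13,
\]
so Lemma \ref{l:G} applies. Since $n+m\ge2$, the estimate \eqref{eq:K} with $\theta=\pi/4$ gives
\[
|K_{nm}(k)|\le\frac{1+\sqrt2}4\Big(\frac{\sqrt2}6\Big)^{n+m}\le\frac{2(1+\sqrt2)}9\,4^{-n-m}\le0.54\cdot4^{-n-m},\qquad k\in\Pi.
\]
Hence Lemma \ref{l:corr} applies on all of $\Pi$, with $\kappa=0.54$ and $\kappa_0=0.54/15$. For these values $\epsilon<0.15$, and $S^2\le(\sum n2^{-n})(\sum2^{-n})=2$. Thus $4\epsilon S+\epsilon^2S^2<1$.

Suppose that $B$ is reflectionless, so that $r\equiv0$ on $\Pi$. Then \eqref{eq:corr} gives
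\[
|\beta(k)|\le Y|k|^2e^{3|k|}
\]
on $\Pi$. As $\beta$ is entire, this also holds on the cut. The maximum of $e\sqrt j\,(3/4)^j$ over integers $j\ge1$ is attained at $j=2$ and is less than $2.2$. So \eqref{eq:cauchy} yields $Z\le0.55\,Y$. By Lemma \ref{l:G},
\[
Y\le\tfrac{11}7Z\le0.87\,Y.
\]
Therefore $Y=0$. Hence $X=0$, and $B$ is a disc.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Lower $B$ together with its enclosing disc. Then $T$ is unchanged, and $d$ runs over $[d_0,\infty)$ for some $d_0>1$. By Theorem \ref{t1}, every reflectionless position has $d<6$. If there were infinitely many, they would accumulate in $[d_0,6]$. For fixed $k<0$, Lemma \ref{l:K} shows that $r(k)$ is real analytic in $d>1$. It would then vanish for all $k<0$ and all $d>1$. By Proposition \ref{p:R}, the position $d=6$ would be reflectionless, which contradicts Theorem \ref{t1}.
\end{proof}

\subsection{The proof of Theorem \ref{t2}}

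For small depths, \eqref{eq:cauchy} controls only the coefficients $\mu_j$ with large $j$. The others are handled by a completeness result. Let $0<b<1<d$ and $G=\{|z|<d\}$, and define
\[
M(z)=\frac{b^2}{2d-z},\qquad \mathcal Uh=M'\cdot(h\circ M).
\]
The map $M$ sends $G$ into itself, with $|M'|\le\tau:=b^2/d^2<1$. It has the fixed point $z_*=d-\sqrt{d^2-b^2}\in G$, and $\tau_*:=M'(z_*)>0$. Consider the equation
\begin{equation}\label{eq:fde}
\big((I-\mathcal U)P\big)'=k(I+\mathcal U)P
\end{equation}
for bounded holomorphic functions $P$ on $G$.

We use P\'olya's theorem \cite[Chapter 5]{Boas} in the following form. Let $\mathcal L\ne0$ be a continuous linear functional on the holomorphic functions on $G$. Then there is a nonempty compact convex set $\Gamma\subset G$ with two properties. First, $|\mathcal Lh|\le c_\varepsilon\sup_{\Gamma_\varepsilon}|h|$ for each small $\varepsilon$-neighbourhood $\Gamma_\varepsilon$ of $\Gamma$. Second,
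\begin{equation}\label{eq:polya}
\limsup_{t\to\infty}t^{-1}\log|\mathcal L(e^{t\zeta z})|=\max_{z\in\Gamma}\Re(\zeta z),\qquad|\zeta|=1.
\end{equation}

\begin{lemma}\label{l:complete}
Let $\mathcal L$ be a continuous linear functional on the holomorphic functions on $G$. Suppose that for each $k$ in a nonempty open real interval, \eqref{eq:fde} has a solution $P\not\equiv0$ with $\mathcal L(P^2)=0$. Then $\mathcal L=0$.
\end{lemma}
\begin{proof}
We argue by contradiction, in three steps.

\smallskip\noindent\textbf{Step 1:} We solve \eqref{eq:fde}. Let $J$ denote integration from $z_*$, and put $V=(I-\mathcal U)^{-1}J(I+\mathcal U)$. For the norms $\|h\|_j=\sup_G|h(z)|/|z-z_*|^j$, the convexity of $G$ gives
\[
\|\mathcal Uh\|_j\le\tau^{j+1}\|h\|_j,\qquad\|Jh\|_{j+1}\le\frac{\|h\|_j}{j+1}.
\]
The product $\prod_{j\ge1}(1+\tau^j)/(1-\tau^{j+1})$ converges, and so $\|V^jh\|_j\le c\|h\|_0/j!$. Equation \eqref{eq:fde} says that $P-kVP$ is a constant multiple of $(I-\mathcal U)^{-1}1$. By iteration, every solution is a constant multiple of
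\begin{equation}\label{eq:Pk}
P_k(z)=\sum_{j\ge0}k^jV^j(I-\mathcal U)^{-1}1=\sum_{j\ge0}\frac{k^j(z-z_*)^j}{j!}\omega_j(z),
\end{equation}
where the $\omega_j$ are holomorphic and uniformly bounded on $G$. Since $P_k$ is entire in $k$, we have $\mathcal L(P_k^2)=0$ for all $k\in\C$.

At the fixed point, $\omega_0(z_*)=(1-\tau_*)^{-1}$ and $\omega_j(z_*)=\omega_{j-1}(z_*)(1+\tau_*^j)/(1-\tau_*^{j+1})$. Thus the numbers $\omega_j(z_*)\ge1$ increase to a finite limit $\omega_\infty$. Moreover, uniformly on $G$,
\[
\omega_j(z)=j\int_0^1s^{j-1}\omega_{j-1}\big(z_*+s(z-z_*)\big)\,\d s+O(\tau^j).
\]
For fixed $l\ge1$, the $l$-th Taylor coefficients at $z_*$ therefore satisfy $\omega_{j,l}=\frac j{j+l}\omega_{j-1,l}+O(\tau^j)$. They tend to zero, because $\prod_j\frac j{j+l}=0$ and $\sum\tau^j<\infty$. By Montel's theorem, $\omega_j\to\omega_\infty$ locally uniformly in $G$.

\smallskip\noindent\textbf{Step 2:} We show that $\Gamma=\{z_*\}$. Otherwise $L:=\max_\Gamma|z-z_*|>0$, and we choose $z_1\in\Gamma$ at which the maximum is attained. Put $k=t\,\overline{(z_1-z_*)}/L$ and let $t\to\infty$. By \eqref{eq:Pk},
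\[
|\mathcal UP_k(z)|\le ce^{\tau t|z-z_*|}.
\]
The function $Q=(I-\mathcal U)P_k$ satisfies $Q'=kQ+2k\,\mathcal UP_k$. Hence
\[
Q(z)=Q(z_1)e^{k(z-z_1)}+2k\int_{z_1}^ze^{k(z-s)}\mathcal UP_k(s)\,\d s.
\]
For $z\in\Gamma_\varepsilon$ and $s$ on the segment $[z_1,z]$, we have $\Re k(z-s)\le t\varepsilon$. It follows that, uniformly on $\Gamma_\varepsilon$,
\[
P_k(z)=a(t)e^{k(z-z_*)}+O\big(te^{t(\tau L+2\varepsilon)}\big),\qquad a(t):=e^{-tL}Q(z_1).
\]
By Step 1,
\[
a(t)=e^{-tL}\sum_{j\ge0}\frac{(tL)^j}{j!}\omega_j(z_1)+o(1)\to\omega_\infty\ne0.
\]
Squaring and applying $\mathcal L$, we obtain
\[
\big|\mathcal L(e^{2k(z-z_*)})\big|\le ct^2e^{t((1+\tau)L+4\varepsilon)}.
\]
By \eqref{eq:polya}, the left-hand side has exponential growth rate $2L$. This is a contradiction when $4\varepsilon<(1-\tau)L$.

\smallskip\noindent\textbf{Step 3:} Let $m_j=\mathcal L((z-z_*)^j)$. By Step 2, $N_\varepsilon:=\sup_j\varepsilon^{-j}|m_j|$ is finite for all small $\varepsilon>0$. The coefficient of $k^j$ in $\mathcal L(P_k^2)=0$ gives
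\[
\mathcal L\big((z-z_*)^j\Omega_j\big)=0,\qquad\Omega_j=2^{-j}\sum_{l=0}^j\binom jl\omega_l\omega_{j-l}.
\]
Here $\Omega_j(z_*)\ge1$, and $|\Omega_j|\le c$ on $G$ with $c$ independent of $j$. Let $\delta=d-z_*$. By Step 2, we may apply $\mathcal L$ termwise to the Taylor series at $z_*$, which gives
\[
|m_j|\le c\sum_{l\ge1}\delta^{-l}|m_{j+l}|.
\]
Thus $N_\varepsilon\le c\varepsilon(\delta-\varepsilon)^{-1}N_\varepsilon$, and so $N_\varepsilon=0$ for small $\varepsilon$. Therefore $\mathcal L$ vanishes on polynomials, which contradicts $\mathcal L\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that reflectionless bodies $B_\nu$, none of them a disc, converge to $D$. As enclosing disc we take a slightly larger concentric one. After normalization, $D=\{|z|\le b\}$ with $b<1<d$. Fix $1<\rho<\rho_1<d$. Quantities associated with $B_\nu$ carry the index $\nu$.

By Carath\'eodory's kernel theorem \cite[Section 1.4]{Pom}, $\Phi_\nu\to z/b$ locally uniformly outside $D$. Hence $\sigma_\nu\to0$. Also $T_\nu$ converges entrywise, and thus weakly, to the operator $T_D$ of the disc, for which $A=\operatorname{diag}(b^{2n})$ and $C=0$. Note that $Y_\nu>0$.

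\smallskip\noindent\textbf{Step 1:} We extract a nonzero limit of $C^\nu/Y_\nu$. By Lemma \ref{l:K}, there is $k_0$ such that Lemma \ref{l:corr} applies for all $k\in\Pi$ with $|k|\ge k_0$, with constants independent of $\nu$. Since $r_\nu\equiv0$, the estimate \eqref{eq:corr} and the maximum principle give
\[
|\beta_\nu(k)|\le cY_\nu|k|^2e^{(\rho+1)|k|},\qquad k\in\C.
\]
By \eqref{eq:cauchy}, there is $j_0$ independent of $\nu$ such that $\rho^{-j-2}|\mu_j^\nu|\le Y_\nu/2$ for $j>j_0$. For large $\nu$, Lemma \ref{l:G} then gives
\begin{equation}\label{eq:low}
\max_{j\le j_0}\rho^{-j-2}|\mu_j^\nu|\ge\tfrac7{11}Y_\nu.
\end{equation}
Along a subsequence, $\eta_j^\nu/Y_\nu\to\tilde\eta_j$ for every $j\ge1$, with $|\tilde\eta_j|\le\frac97\rho^{j+1}$. Since $\sigma_\nu\to0$, \eqref{eq:G} shows that $\ell^\nu_{nm}/Y_\nu\to\tilde\eta_{n+m-1}$. By \eqref{eq:low}, the $\tilde\eta_j$ are not all zero. As $\rho<d$, the formula $\mathcal L(z^j)=\tilde\eta_{j+1}$, $j\ge0$, defines a nonzero continuous functional on the holomorphic functions on $G$.

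\smallskip\noindent\textbf{Step 2:} We pass to the limit in \eqref{eq:r}. Fix $k<-k_0$. Since $K$ is compact, $KT_\nu\to KT_D$ strongly. By the Neumann series, both vectors $p$ and $p^0$ of $B_\nu$ converge to the solution $p$ of
\[
p=e(k)+Kp',\qquad p'_n=b^{2n}p_n.
\]
Divide \eqref{eq:r} by $Y_\nu$. In view of \eqref{eq:pn}, dominated convergence gives
\[
\sum_{n,m\ge1}\sqrt{nm}\,\tilde\eta_{n+m-1}p_np_m=0.
\]
With $f=\sum p_nz^n/\sqrt n$ and $P=f'$, this reads $\mathcal L(P^2)=0$. Put $h(\xi)=e^{-2d\xi}e(\xi)^\top p'$, and note that $f(M(z))=\sum p_n'(2d-z)^{-n}/\sqrt n$. By \eqref{eq:e}, for $\Re z<2d-1$,
\[
P(z)=ke^{kz}+\int_0^\infty\frac{\xi+k}{\xi-k}h(\xi)e^{\xi z}\,\d\xi,\qquad
\mathcal UP(z)=\int_0^\infty h(\xi)e^{\xi z}\,\d\xi.
\]
Thus $P$ is bounded on $G$ and satisfies $(\partial_z-k)P=(\partial_z+k)\mathcal UP$, which is \eqref{eq:fde}. Also $P\not\equiv0$, since $e(k)\ne0$. Lemma \ref{l:complete} now gives $\mathcal L=0$, contrary to Step 1.
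\end{proof}

\subsection{The proof of Theorem \ref{t3}}

At an exposed corner $z_0$, the fluid has an angle $\alpha\pi$ with $1<\alpha\le2$. The map $\Psi$ is continuous up to $|w|=1$, and $z_0$ has a single preimage. We rotate $w$ so that this preimage is $1$, which changes none of the quantities used below. By Warschawski's theorem on Dini-smooth corners \cite[Theorem 3.9]{Pom}, the functions
\begin{equation}\label{eq:corner}
\frac{\Psi(w)-z_0}{(w-1)^\alpha}\qquad\mbox{and}\qquad\frac{\Psi'(w)}{(w-1)^{\alpha-1}}
\end{equation}
are continuous and nonzero near $w=1$ in $\{|w|\ge1\}$. The next lemma shows that the contribution of the corner does not vanish.

\begin{lemma}\label{l:stable}
Let $1<\alpha\le2$ and $|\arg\lambda|<\pi(\alpha-1)/2$. Let $\widehat g_\lambda$ be the Fourier transform of $g_\lambda(s)=\exp(\lambda(is)^\alpha)$, $s\in\R$. Then
\[
I(\lambda):=\int_0^\infty\xi\,\widehat g_\lambda(\xi)\widehat g_\lambda(-\xi)\,\d\xi>0.
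\]
\end{lemma}
\begin{proof}
The sector consists exactly of those $\lambda$ for which $g_\lambda$ decays at both ends of $\R$. On it, $\lambda\mapsto g_\lambda\in H^1(\R)$ is holomorphic, and hence so is $I$. A rescaling of $s$ shows that $I(t\lambda)=I(\lambda)$ for $t>0$. Thus $I$ is constant. Now $g_1$ is the characteristic function of a totally skewed $\alpha$-stable law, which is Gaussian for $\alpha=2$ \cite[Chapter XVII]{Feller}. So $\widehat g_1\ge0$. Since $\alpha>1$, $\widehat g_1$ is a nonzero entire function, and therefore $I(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By the sector condition, there is $\zeta\ne1$ with $|\zeta|=1$ such that $\Re\zeta(z-z_0)\le-c|z-z_0|$ on $B$. Put $k=t\zeta\in\Pi$, let $t\to\infty$, and write
\[
F_t(\theta)=\exp\big(k(\Psi(e^{i\theta})-z_0)\big)=\sum_{n\in\mathbb Z}a_n(t)e^{in\theta}.
\]
Let $v_+$ be the holomorphic part of the response of $e^{kz}$. Computing the following integral first in $z$ and then in $w$, we obtain from \eqref{eq:resp} that
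\begin{equation}\label{eq:betaF}
\beta(k)=\frac1{2\pi i}\oint_{|z|=2}v_+\,\d(e^{kz})=-e^{2kz_0}\sum_{n\ge1}n\,a_na_{-n}.
\end{equation}

\smallskip\noindent\textbf{Step 1:} We show that for some $\lambda$ in the sector of Lemma \ref{l:stable},
\begin{equation}\label{eq:an}
\sum_{n}|n||a_n|^2\le c,\qquad a_n\to0\ \mbox{ for each }n,\qquad\sum_{n\ge1}n\,a_na_{-n}\to\frac{I(\lambda)}{4\pi^2}.
\end{equation}
Let $\chi$ be a smooth cut-off with small support, equal to $1$ near $\theta=0$. The boundary values of $\Psi$ belong to $H^{1/2}$ by the area theorem. Near the support of $1-\chi$, they lie in a half-plane on which $e^{k(z-z_0)}$ and its derivative are $O(te^{-ct})$. Hence $(1-\chi)F_t\to0$ in $H^{1/2}$, and it suffices to prove \eqref{eq:an} for the coefficients of $\chi F_t$.

Put $\varepsilon=t^{-1/\alpha}$ and $G_t(s)=(\chi F_t)(\varepsilon s)$, extended by zero to $\R$. By \eqref{eq:corner},
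\[
|G_t(s)|+|G_t'(s)|\le c(1+|s|)e^{-|s|^\alpha/c},
\]
and $G_t$ converges pointwise to some $g_\lambda$. The bound forces $\lambda$ to lie in the sector. It also shows that $G_t$ is bounded in $H^1(\R)$ and that $\widehat G_t\to\widehat g_\lambda$ uniformly. The Fourier coefficients of $\chi F_t$ are $\frac\varepsilon{2\pi}\widehat G_t(\varepsilon n)$, and Parseval's identity gives
\[
\varepsilon\sum_{|\varepsilon n|>N}|\varepsilon n|\,|\widehat G_t(\varepsilon n)|^2\le c/N,\qquad N>0.
\]
The remaining terms form Riemann sums on a bounded interval, and \eqref{eq:an} follows.

\smallskip\noindent\textbf{Step 2:} We show that the free surface is negligible. The pair
\[
W=e^{-kz_0}T(e(k),0)=e^{-kz_0}\big(Ae(k),Ce(k)\big)
\]
consists of the coefficients of the function \eqref{eq:resp} with $a_n=a_n(t)$. Comparing its Dirichlet integrals over $\{|z|>1\}$ and over $\C\setminus B$ gives $\|W\|^2\le\sum|n||a_n|^2\le c$. By \eqref{eq:an}, this function tends to zero locally uniformly, so $W\to0$ weakly. Lemma \ref{l:K} then gives $\|K(k)W\|\to0$.

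From \eqref{eq:sys} and the symmetries of $A$, $C$ and $K$, we have
\[
r-\beta=\big(KCe(k)\big)^\top p'+\big(KAe(k)\big)^\top q',\qquad(p',q')=e^{kz_0}(I-TK)^{-1}W.
\]
For large $t$, $\|K\|$ is bounded by a constant less than $1$. Hence
\[
|e^{-2kz_0}(r-\beta)|\le c\|KW\|\,\|W\|\to0.
\]
Together with \eqref{eq:betaF} and \eqref{eq:an}, this gives $e^{-2kz_0}r(k)\to-I(\lambda)/(4\pi^2)\ne0$. By Proposition \ref{p:R}, $B$ is not reflectionless.

Finally, a vertex of the convex hull of a polygon is an exposed corner, and so is an end point of a segment or of a circular arc.
\end{proof}

\section{Conclusion}

We have shown that zero reflection on a frequency band characterizes the circular cylinder among all bodies that fit in a disc centred at least three diameters below the surface. At any depth, the characterization holds near each disc, and bodies with an exposed corner always reflect. The arguments rest on the different growth, in the slit plane of wave numbers, of the response of the body and of the free surface correction. The constant $6$ in Theorem \ref{t1} has not been optimized. Whether the depth condition can be removed remains open, as does the corresponding question for structures with several components.

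\end{document}
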